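# Large-amplitude behavior of the Grinfeld instability: exact results

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finite-amplitude steady states of a uniaxially stressed solid have been computed numerically and from truncated multi-cycloid series. We derive an exact sum rule for the untruncated series. In the absence of gravity it shows that the plane is the only periodic steady state at every linearly stable or marginal wavenumber, $k\ge2$. No assumption on amplitude, symmetry or overhangs is needed. We deduce a sharp inequality between released elastic energy and excess surface length. It implies that a flat epitaxial film of arbitrary thickness is an absolute energy minimum up to exactly the linear threshold. We also prove that the Spencer–Meiron branch continues without a singularity beyond $k=\pi/2$, which had been proposed as its exact termination point. The sharp threshold persists under weak gravity.

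## 1 Introduction

A solid under nonhydrostatic stress can release elastic energy by moving material along its surface. Surface tension opposes this at short wavelengths, and gravity opposes it at long ones. The resulting instability was found by Asaro and Tiller [1] and by Grinfeld [2]. In units of the Griffith length and without gravity, the plane is linearly unstable for wavenumbers $k<2$.

Linear theory leaves two questions open. Can a corrugation of large amplitude be stationary, or have lower energy than the plane, where the plane is linearly stable? And how far do smooth steady states extend into the unstable range? The first possibility is real, since with sufficiently strong gravity the bifurcation is subcritical [3].

Spencer and Meiron [4] computed a branch that leaves the plane at $k=2$ and followed it to $k\approx1.74$. Its shapes resemble the cycloids for which Chiu and Gao [5] had solved the elastic problem. Kohlert, Kassner and Misbah [6] extended the branch and included gravity, using a variational ansatz of up to fifty cycloid modes (see also Yu and Suo [7]). With one mode, their branch ends in a cusp at $k=\pi/2$. With many modes, extrapolation gave a value near $1.55$ that increased with the number of modes, and they suggested that the exact value might be $\pi/2$. Calculations of this kind follow a known branch and cannot exclude other solutions.

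Rigorous work has concentrated on films on a substrate, for which energy minimizers exist and are regular away from cusps and cracks [8,9]. The closest results to ours are those of Fusco and Morini [10]. In the present units, they showed that the flat film is a *local* minimizer for every thickness exactly when $k\ge2$. They also showed that it is a *global* minimizer for every thickness when $k$ is sufficiently large, and that minimizers have no cusps or cracks for $k>\pi/2$. To our knowledge, the threshold for global minimality has not been determined, nor has the threshold for uniqueness of the planar steady state. For a related use of conformal mapping to prove rigidity, in the case of two-dimensional bubbles, see Niebel [11].

In section 2 we keep all cycloid modes and derive the sum rule. In section 3 we show that without gravity both thresholds equal $k=2$, and that the branch does not terminate at $k=\pi/2$. Section 4 extends the threshold results to weak gravity. Three technical arguments are given in the appendices.

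## 2 An exact relation for steady states

### 2.1 Scaling

We use the model of [6]: a semi-infinite, isotropic, linearly elastic solid in plane strain with a traction-free surface. Let $\gamma$ be the surface tension, $w_0$ the elastic energy density of the planar state and $l_1=\gamma/2w_0$. The period is $\Lambda=2\pi l_1/k$. We write $l\ge0$ for the gravity parameter called $l_{12}$ in [6].

We rescale lengths so that the period is $2\pi$, and measure stresses in units of the prestress. The surface $\Gamma$ is a periodic curve of class $C^{2,\alpha}$ without self-contact, and the solid $\Omega$ lies below it. Integrals extend over one period, and the mean height is fixed by $\oint y\,dx=0$. We denote the length per period by $L$ and the tangent angle by $\theta$. The curvature $\kappa=-d\theta/ds$ is positive at crests.

The Airy function $U$ is biharmonic and can be normalized so that $U=\nabla U=0$ on $\Gamma$. It is then periodic. The trace of the stress, $\sigma=\Delta U$, is harmonic and tends to $1$ exponentially at depth. Green's formula gives

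$$\int_\Omega \sigma H\,dA=0 \tag{1}$$

for every periodic harmonic $H$ that is continuous up to $\Gamma$ and decays at depth. The choice $H=\partial_y\sigma$ yields

$$\oint\sigma^2\,dx=2\pi, \tag{2}$$

which is the conservation of Rice's $J$-integral [12].

The energy relative to the plane, in units of $\gamma l_1/k^2$, is

$$E=k(L-2\pi)+E_{\rm e}+\frac{l}{2k}\oint y^2dx,\qquad E_{\rm e}=\frac12\int_\Omega(\sigma^2-1)\,dA. \tag{3}$$

Indeed, $E_{\rm e}$ vanishes for the plane, and by (1) its variation under a normal displacement $\delta n$ is the usual $\frac12\oint(\sigma^2-1)\,\delta n\,ds$. We will need

$$-E_{\rm e}=\frac12\int_\Omega(\sigma-1)^2dA\le\pi|y_{\min}|. \tag{4}$$

The equality is (1) with $H=\sigma-1$. For the inequality, note that below $y_{\min}$ the horizontal mean of $\sigma$ is $1$, so that of $\sigma^2$ is at least $1$. The rest of $\Omega$ has area $2\pi|y_{\min}|$, and there $\sigma^2-1\ge-1$.

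A steady state is a surface of constant chemical potential:

$$k\kappa+\tfrac12(\sigma^2-1)+\frac lk\,y=0. \tag{5}$$

The constant is zero because each term has zero integral with respect to $x$.

We use standard Schauder theory for the traction problem [13]. If $\Gamma$ is the graph of $f\in C^{1,\alpha}$, the surface stress is in $C^\alpha$, is bounded in terms of the norm of $f$, and depends smoothly on $f$. Each further derivative of $f$ gives one more derivative of $\sigma$.

### 2.2 Multi-cycloids of infinite order

Every admissible $\Omega$ is the image of the lower half of the plane $\varsigma=\xi+i\eta$ under a conformal map

$$z=\varsigma-i\sum_{n\ge1}\frac{\rho_n}{n}e^{-in\varsigma}-\frac i2\sum_{n\ge1}\frac{|\rho_n|^2}{n}. \tag{6}$$

This is the multi-cycloid of [6] with infinitely many complex amplitudes. We introduce the variable $\zeta=e^{-i\varsigma}$ in the unit disc $\mathbb D$ and set

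$$\varphi(\zeta)=\sum_{n\ge1}\rho_n\zeta^n,\qquad \chi=\frac{\varphi}{\zeta},\qquad W=\frac{dz}{d\varsigma}=1-\varphi=e^{\tau+i\theta}.$$

A single cycloid corresponds to constant $\chi$. By the Kellogg–Warschawski theory [14], $\varphi$ is $C^1$ on the closed disc and $W$ has no zero there. Moreover, $\varphi$ depends continuously on the curve in the maximum norm. On the unit circle,

$$\kappa|W|=\partial_r\tau=-\operatorname{Re}\frac{\zeta\varphi'}{1-\varphi},\qquad r=|\zeta|. \tag{7}$$

Let $\langle\cdot\rangle$ denote the average over this circle. Since $\sigma$ is harmonic in $\mathbb D$ and equals $1$ at the center,

$$\langle\sigma\rangle=1. \tag{8}$$

### 2.3 The sum rule

Assume for now that $|\varphi|<1$ on the closed disc. This will be proved where it is needed. By the Schwarz lemma, $|\chi|<1$ as well. The function

$$p=\operatorname{Re}\frac{1+\varphi}{1-\varphi}=\frac{1-|\varphi|^2}{|1-\varphi|^2}$$

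is positive and harmonic, with $\langle p\rangle=1$. For a single cycloid it is the exact surface stress [5]. For a general surface we use it only as a weight.

Define three nonnegative integrals:

$$I=\frac1{2\pi}\int_{\mathbb D}|W|\,\frac{|\varphi'|^2\,d^2\zeta}{(1-|\varphi|^2)^2},$$

$$S=\frac1{\pi}\int_{\mathbb D}\bigl(|W|-\operatorname{Re}W\bigr)\frac{|\varphi'|^2\,d^2\zeta}{(1-|\varphi|^2)^2},\qquad
D=\frac1{\pi}\int_{\mathbb D}\operatorname{Re}W\,\frac{|\chi'|^2\,d^2\zeta}{(1-|\chi|^2)^2}.$$

Here $D$ measures the departure from a single cycloid. The integral $S$ vanishes only for the plane, because a nonconstant analytic function cannot be real on an open set.

We first average the curvature with weight $1/p$. By (7), $\kappa/p=F\,\partial_r\tau$, where

$$F=\frac{|W|}{1-|\varphi|^2}=\frac1{2\cos\theta-e^\tau}.$$

The function $\tau$ is harmonic, $\nabla\tau\cdot\nabla\theta=0$ and $|\nabla\tau|=|\varphi'|/|W|$. The divergence theorem therefore gives

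$$\Bigl\langle\frac\kappa p\Bigr\rangle=\frac1{2\pi}\int_{\mathbb D}e^\tau F^2|\nabla\tau|^2\,d^2\zeta=I. \tag{9}$$

To average $1/p$ itself, we apply Stokes' formula $\langle\zeta G\rangle=\pi^{-1}\int_{\mathbb D}\partial_{\bar\zeta}G\,d^2\zeta$ to

$$G_1=\frac{\varphi'\,(\bar\varphi-1)}{1-|\varphi|^2},\qquad G_2=\frac{\chi'\,(\bar\chi-\zeta)}{1-|\chi|^2}.$$

Differentiation gives

$$\partial_{\bar\zeta}G_1=\frac{W|\varphi'|^2}{(1-|\varphi|^2)^2},\qquad \partial_{\bar\zeta}G_2=\frac{W|\chi'|^2}{(1-|\chi|^2)^2}.$$

Hence $\operatorname{Re}\langle\zeta G_1\rangle=2I-S$ and $\operatorname{Re}\langle\zeta G_2\rangle=D$. On the circle we have $|\chi|=|\varphi|$, $\zeta\bar\varphi=\bar\chi$ and $\zeta\varphi'=\varphi+\zeta^2\chi'$, so that

$$\operatorname{Re}\,\zeta(G_1-G_2)=\frac{|\varphi|^2-\operatorname{Re}\varphi}{1-|\varphi|^2}=\frac12\Bigl(\frac1p-1\Bigr).$$

It follows that

$$\langle1/p\rangle-1=4I-2(S+D). \tag{10}$$

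Equations (9) and (10) are purely geometric. Elasticity enters through (8), which gives $\langle(\sigma-p)^2/p\rangle=\langle\sigma^2/p\rangle-1$. We insert $\sigma^2$ from (5) and use (9) and (10). Every steady state with $|\varphi|<1$ thus satisfies

$$\boxed{\;\frac12\Bigl\langle\frac{(\sigma-p)^2}{p}\Bigr\rangle+S+D+\Bigl(k-2+\frac lk\Bigr)I=\frac lk\Bigl(I-\Bigl\langle\frac yp\Bigr\rangle\Bigr).\;} \tag{11}$$

The coefficient of $I$ on the left vanishes exactly at the marginal wavenumbers of linear theory.

As a check, insert a cycloid of small amplitude $\rho$ at $l=0$. Then $\sigma=p$, $D=0$, $I\simeq\rho^2/2$ and $S\simeq\rho^4/8$. This gives $k\simeq2-\rho^2/4$, in agreement with the mono-cycloid branch of [6].

## 3 The no-gravity case

### 3.1 Surfaces of bounded curvature

Throughout this section $l=0$. Equation (5) then bounds the curvature from above, $\kappa\le1/2k$. We derive three consequences of a bound $\kappa\le b$ with $0<b<1/\pi$.

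*The surface is single-valued.* This is shown in appendix A. We may therefore write $y=f(x)$ and $u=\sin\theta$, so that

$$u'=-\kappa,\qquad f'=T(u):=\frac{u}{\sqrt{1-u^2}}.$$

Periodicity of $f$ means $\int T(u)\,dx=0$.

*The slope is bounded.* If $u(x_0)>\pi b$, then $u(x_0+t)>b(\pi-t)$ for $0\le t\le2\pi$. Since $T$ is odd and increasing, this makes $\int T(u)\,dx$ positive. Likewise, $u(x_0)<-\pi b$ makes it negative. Hence

$$|\sin\theta|\le\pi b. \tag{12}$$

The same observation solves the inverse problem. Let $\mu\ge-b$ be continuous and periodic with mean zero. A primitive $u$ of $\mu$ oscillates by at most $2\pi b<2$, so the integration constants for which $|u|<1$ form a nonempty open interval. On this interval $\int T(u)\,dx$ is strictly increasing. It is negative near the lower end and positive near the upper end. Thus there is exactly one periodic graph $f_\mu$ of mean zero with $u'=\mu$. It obeys (12) and depends continuously on $\mu$.

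*If $\kappa\le1/4$, then $|\varphi|<1$ on the closed disc.* Let $\mu=-\kappa$. The graphs $f_{t\mu}$, $0\le t\le1$, join the plane to the given surface, and all have curvature at most $1/4$. If the claim were false, one of them would have $\max|\varphi|=1$, attained at a point $\zeta_0$ of the circle.

For that graph $\chi$ is not constant, since otherwise $W$ would vanish somewhere on the circle. Hopf's boundary lemma then shows that $\zeta_0\chi'(\zeta_0)/\chi(\zeta_0)$ is real and positive. Thus $j=\zeta_0\varphi'(\zeta_0)/\varphi(\zeta_0)>1$, a fact known as Jack's lemma [15]. Now $\operatorname{Re}[\varphi/(1-\varphi)]=-\frac12$ where $|\varphi|=1$, and $|W|\le2$. Equation (7) gives

$$\kappa(\zeta_0)=\frac{j}{2|W(\zeta_0)|}>\frac14,$$

which is a contradiction.

### 3.2 Absence of steady states above the threshold

For $k\ge2$, every steady state has $\kappa\le1/4$, so the sum rule applies. Its right-hand side is zero and all terms on the left are nonnegative. Hence $S=0$, which proves our main result.

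**Theorem 1.** *For $l=0$ and $k\ge2$, the plane is the only periodic steady state, whether or not overhangs are admitted.*

The bound cannot be lowered, as theorem 3 will show.

### 3.3 Absolute stability of the plane

We next show that no smooth graph $f_0$ has negative energy at $k=2$. To avoid singular minimizers, we smooth the elastic term. Let $m_\delta$ be an even, nonnegative mollifier and set

$$E_\delta(f)=k\,(L(f)-2\pi)+E_{\rm e}(m_\delta*f).$$

Fix $M$ larger than $\max|f_0'|$ and $T(\pi/4)$. The periodic functions of mean zero with $|f'|\le M$ form a convex set that is compact in the maximum norm. On this set $E_\delta$ is lower semicontinuous, so it has a minimizer $f^\delta$.

Let $\sigma_\delta(x)$ be the surface stress of $m_\delta*f^\delta$. By first variation and convexity of $L$, $f^\delta$ also minimizes

$$L(f)+\int\mu f\,dx,\qquad \mu=\frac1{2k}\,m_\delta*(\sigma_\delta^2-1), \tag{13}$$

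over the same set, with $\mu$ held fixed. Here $\mu\ge-1/4$, and $\mu$ has mean zero by (2). The graph $f_\mu$ of section 3.1 solves the Euler equation of the strictly convex functional (13), and by (12) it belongs to the set. Hence $f^\delta=f_\mu$.

The slopes of $m_\delta*f^\delta$ are uniformly bounded, so estimate (B1) of appendix B holds for $\sigma_\delta$ uniformly in $\delta$. This estimate is preserved by convolution. The equation $u'=\mu$ therefore bounds $f^\delta$ in $C^{1,\beta}$ for some $\beta>0$. Schauder theory then bounds $\sigma_\delta$ in $C^\beta$, and hence $f^\delta$ in $C^{2,\beta}$.

As $\delta\to0$, a subsequence converges in $C^2$ to a steady state of energy at most $\lim E_\delta(f_0)=E(f_0)$. By theorem 1 this state is the plane, so $E(f_0)\ge0$. If $E(f_0)=0$, then $f_0$ is itself a minimizer, hence a steady state, hence the plane. We have shown that $-E_{\rm e}\le2(L-2\pi)$. In physical units this reads as follows.

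**Theorem 2.** *For every smooth single-valued surface of period $\Lambda$ and length $L$ per period, the elastic energy released per period satisfies*

$$|E_{\rm e}|\le\frac{2w_0\Lambda}{\pi}\,(L-\Lambda), \tag{14}$$

*with equality only for the plane. Without gravity, the plane is therefore the unique absolute energy minimum among such surfaces if and only if $\Lambda\le\pi l_1$.*

The constant in (14) is optimal, which also gives the "only if" part. In scaled units a cycloid has $E_{\rm e}=-\pi\rho^2$ and $L-2\pi=\pi\rho^2/2+O(\rho^4)$ [5,6].

Theorem 2 also settles the question for a film on a rigid substrate. Any admissible displacement of the film can be continued downward by the homogeneous strain of the planar state. The film therefore releases no more elastic energy than the semi-infinite solid with the same surface, and (14) holds for it too. Nonnegativity of the excess energy passes to nonsmooth and cracked profiles, whose energy is defined by relaxation [8,9].

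For $\Lambda>\pi l_1$, thick flat films are not even local minimizers [10]. Hence the flat film is a global minimizer for every thickness exactly when

$$\Lambda\le\frac{\pi\gamma}{2w_0}.$$

The local and global critical periods studied in [10] coincide.

### 3.4 The termination point

For $k>\pi/2$, inequality (12) keeps the tangent away from the vertical, but this bound degenerates as $k\to\pi/2$. Appendix C shows that the only possible degenerate limit is a row of touching semicircles with zero surface stress, and that no such elastic state exists. All single-valued steady states with $k\ge\pi/2$ therefore obey a common slope bound. By appendix B they form a compact set in $C^{2,\alpha}$.

For symmetric surfaces, we write (5) as

$$u=\lambda\,\mathcal T(u),\qquad \mathcal T(u)(x)=\frac12\int_0^x(\sigma^2-1)\,dx',\qquad\lambda=\frac1k.$$

Here $u$ ranges over the open set $\mathcal O$ of odd periodic $C^\alpha$ functions with $\max|u|<1$. By (2), $\mathcal T(u)$ is again odd and periodic. It lies in $C^{1,\alpha}$, so $\mathcal T$ is compact on bounded sets that stay away from $\partial\mathcal O$.

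Linear theory gives $\mathcal T'(0)\sin nx=(2/n)\sin nx$. The characteristic values $\lambda=n/2$ are thus simple. Consider the connected component through $(\frac12,0)$ of the closure of the set of nontrivial solutions. By Rabinowitz's theorem [16], either it is not compact in $\mathbb R\times\mathcal O$, or it contains another point $(n/2,0)$.

Theorem 1 confines this component to $\lambda\ge1/2$. If it were also confined to $\lambda\le2/\pi$, it would be compact and would contain no other bifurcation point. It must therefore reach some $\lambda>2/\pi$. Being connected, it covers all intermediate values.

**Theorem 3.** *For $l=0$, the slope and curvature of all single-valued steady states with $k\ge\pi/2$ are bounded by a common constant. There is a $k_*<\pi/2$ such that the branch bifurcating at $k=2$ contains a smooth nonplanar steady state for every $k\in(k_*,2)$.*

The branch thus cannot end in a cusp at $k=\pi/2$, or at any larger wavenumber. This disproves the suggestion made in [6], and is consistent with the extrapolated value near $1.55$ reported there.

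## 4 Including gravity

With gravity, the upper marginal wavenumber is $k_+=1+\sqrt{1-l}$. We consider single-valued surfaces, small $l$ and $k\ge k_+$. With $b=1/2k$, equation (5) becomes

$$u'=b(\sigma^2-1)+\frac{l}{k^2}f.$$

We first bound the height $d=f_{\max}-f_{\min}$. Multiplying by $f-f_{\min}\ge0$ and integrating gives $\int uf'\,dx\le2\pi bd$. Since $uf'\ge|f'|-1$, we obtain

$$2d-2\pi\le2\pi bd,\qquad\text{that is,}\qquad d\le\frac{\pi}{1-\pi b}. \tag{15}$$

Consequently $\kappa\le\frac14+O(l)$, and (12) and appendix B give compactness. Any sequence of such steady states with $l\to0$ has a subsequence converging to a solution with $l=0$ and $0\le b\le1/4$. By theorem 1 this is the plane (the case $b=0$ is trivial). For small $l$, all these steady states therefore satisfy $|\varphi|\le1/2$.

It remains to estimate the right-hand side of (11). Below, $c$ and $C$ denote positive absolute constants. By (10),

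$$I-\langle y/p\rangle=\tfrac12(S+D)+R,\qquad R=\tfrac14\bigl(\langle1/p\rangle-1\bigr)-\langle y/p\rangle.$$

Write $\varphi=\rho_1\zeta+\psi$, $\rho=|\rho_1|$ and $\nu^2=\langle|\psi|^2\rangle$. We expand $R$ along the segment $\rho_1\zeta+t\psi$, $0\le t\le1$, with $y$ given by (6). The bound $|\varphi|\le1/2$ holds on the whole segment.

At $t=0$, direct evaluation gives $R=\rho^4/[2(1-\rho^2)]$. The first derivative there is $O(\rho^2\nu)$, because $\psi$ is orthogonal to $1$ and $\zeta^{\pm1}$. The second derivative is $O(\nu^2)$ throughout. Hence $R\le C(\rho^4+\nu^2)$.

On the other hand,

$$D\ge\frac1{2\pi}\int_{\mathbb D}|\chi'|^2d^2\zeta=\frac12\sum_{n\ge2}(n-1)|\rho_n|^2\ge\frac{\nu^2}2.$$

If $\nu\ge c\rho$, this controls $\rho^4$ as well. If $\nu<c\rho$ with $c$ small, then $|\operatorname{Im}\varphi|$ and $|\varphi'|$ both exceed $\rho/4$ on a disc of fixed radius around the point where $\rho_1\zeta=i\rho/2$. Since $|W|-\operatorname{Re}W\ge(\operatorname{Im}\varphi)^2/3$, we then have $\rho^4\le CS$.

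In both cases $R\le C(S+D)$. The sum rule gives $S+D\le Cl\,(S+D)$, which forces $S=0$ for small $l$.

The argument of section 3.3 also carries over. Suppose $E(f_0)<0$, and add the gravitational energy to $E_\delta$. For small $\delta$ the minimizer has negative energy, so (4) and $L\ge2d$ again yield (15). The function $\mu$ in (13) acquires the term $lf^\delta/k^2$. It still has mean zero, and for small $l$ it stays above a fixed constant greater than $-1/\pi$. With $M$ chosen accordingly, we obtain a steady state of negative energy, which has just been excluded. The case of zero energy follows as before.

**Theorem 4.** *There is an $l_0>0$ with the following property. For $0\le l<l_0$ and $k\ge1+\sqrt{1-l}$, the plane is the only single-valued steady state and the unique absolute energy minimum among smooth single-valued surfaces.*

The wavenumber bound is again sharp, since the plane is linearly unstable just below it. Some restriction on $l$ is necessary, because the bifurcation becomes subcritical at the tricritical value $l\approx0.33$ [6,17].

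## 5 Summary

The full multi-cycloid series satisfies the exact sum rule (11), whose terms have definite signs when gravity is absent. It shows that the linear threshold $k=2$ is also the threshold for the existence of nonplanar steady states and for the absolute stability of the plane. The associated inequality (14) fixes the critical period for global minimality of flat epitaxial films. On the unstable side, smooth steady states exist on a connected branch covering $\pi/2\le k<2$ and extending strictly beyond $\pi/2$.

The constants $k_*$ and $l_0$ come from compactness arguments, and we have not evaluated them. We have also not proved that the branch eventually ends in a cusp, or that theorem 4 holds all the way to the tricritical point.

## Appendix A: Exclusion of overhangs

Let $\kappa\le b<1/\pi$ and choose $r$ with $\pi<r<1/b$. If an open disc of radius $r$ lies in $\Omega$, its periodic translates overlap and cover a horizontal line. The complement of $\Omega$ is connected, so everything below this line belongs to $\Omega$. The disc can therefore be slid downward indefinitely within $\Omega$.

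If such a disc touches $\Gamma$ at a point, the vertical ray below that point lies in $\Omega$, and $|\sin\theta|\le\pi/r$ there. It thus suffices to show that every point of $\Gamma$ is touched by such a disc. We adapt the bisection argument used for the Pestov–Ionin theorem [18].

Suppose the largest disc in $\Omega$ tangent at $z_0$ has radius less than $r$. Since $\kappa<1/r$, it touches $\Gamma$ at a second point $z_1$. The two radii to $z_0$ and $z_1$ cut a bounded region off $\Omega$. All points of these radii are at distance less than $r$ from $\Gamma$. The same is true of the bounded region, because the center of a disc of radius $r$ could not slide out of it.

Now take the midpoint of the arc from $z_0$ to $z_1$. Segments joining interior points to their nearest boundary points cannot cross. Hence the largest disc tangent at the midpoint has its center in the closure of the bounded region. It has radius less than $r$ and a second contact on the same arc. We obtain a new pair of contacts whose arc is at most half as long.

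Iteration produces arcs that shrink to a point. Their endpoints satisfy $z_1-z_0=r'(\mathbf n_1-\mathbf n_0)$, where $r'<r$ is the radius of the current disc and $\mathbf n$ is the outward normal. Dividing by the arc length and passing to the limit gives $\kappa\ge1/r$ at the limit point. This is a contradiction.

## Appendix B: A stress estimate for surfaces of bounded slope

Let $\Gamma$ be a smooth graph with $|\theta|\le\theta_0<\pi/2$. We show that

$$\int_{x_1}^{x_2}\sigma^2dx\le C\,(x_2-x_1)^\beta\qquad(0\le x_2-x_1\le2\pi), \tag{B1}$$

where $C$ and $\beta>0$ depend only on $\theta_0$.

Let $h=\sigma+i\tilde\sigma$ be analytic in $\mathbb D$ with $h(0)=1$, and let $G=(1-a\zeta)^{-\epsilon}$ with $|a|<1$. Fix $\theta_1\in(\theta_0,\pi/2)$ and take $\epsilon$ small enough that $\theta_0+\epsilon\pi/2\le\theta_1$. Put $A=\langle\sigma^2|WG|\rangle$.

We use an identity of Rellich type. Regard $iG$ as a vector field $X$ in $\Omega$. Then $X\cdot\nabla\sigma=\operatorname{Re}(iG\,dh/dz)$ is harmonic and decays at depth, so it is orthogonal to $\sigma$ by (1). On $\Gamma$ we have $X\cdot\mathbf n\ge|G|\cos\theta_1$, and in $\Omega$ we have $|\operatorname{div}X|\le2|dG/dz|$. The divergence theorem for $\sigma^2X$ gives

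$$2\pi A\cos\theta_1\le2\pi+2\epsilon\int_{\mathbb D}\frac{|h^2WG|}{|\zeta|\,|1-a\zeta|}\,d^2\zeta.$$

The measure $d^2\zeta/(|\zeta||1-a\zeta|)$ assigns mass $O(t)$ to every boundary box of size $t$, uniformly in $a$. By Carleson's embedding theorem [19], the integral is at most $C\langle|h^2WG|\rangle$.

Next we use $\langle h^2WG\rangle=1$ and $|\arg WG|\le\theta_1$, as in the Helson–Szegő argument [19]. Taking the real part gives

$$\cos\theta_1\,\langle\tilde\sigma^2|WG|\rangle\le\langle(\sigma^2+2|\sigma\tilde\sigma|)\,|WG|\rangle.$$

By the Cauchy–Schwarz inequality, $\langle|h^2WG|\rangle\le CA$. Thus $A\cos\theta_1\le1+C\epsilon A$, and a sufficiently small fixed $\epsilon$ gives $A\le C$.

Choose $a=(1-t)\bar\zeta_0$ with $|\zeta_0|=1$. The bound on $A$ shows that $\int\sigma^2ds\le Ct^\epsilon$ over any $\xi$-interval of length $t$. Finally, $\langle\cos\theta/|W|\rangle=\operatorname{Re}\langle1/W\rangle=1$, so corresponding intervals satisfy

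$$(\Delta\xi)^2\le\int\frac{\cos\theta}{|W|}\,d\xi\int\frac{|W|}{\cos\theta}\,d\xi\le\frac{2\pi\,\Delta x}{\cos^2\theta_0}.$$

This proves (B1) with $\beta=\epsilon/2$.

Consider now steady states with $|\theta|\le\theta_0$, $k\ge1$ and $l\le1$. Equations (5) and (B1) bound $u$ in $C^\beta$, and hence $f$ in $C^{1,\beta}$. Alternating between Schauder theory and (5) then bounds every derivative of $f$.

## Appendix C: Exclusion of a cusp limit for $k\ge\pi/2$

Suppose that single-valued steady states $f_n$ with $l=0$ and $b_n=1/2k_n\le1/\pi$ have $\max|u_n|\to1$. By (12), $b_n\to1/\pi$. After translation and reflection we may assume $u_n(0)\to1$.

*The limiting shape.* The semicircle $c(t)=\sqrt{t(2\pi-t)}$ has $\sin\theta=1-t/\pi$. For any $x$, the function $u_n(x+t)-(1-t/\pi)$ is nondecreasing in $t$. Hence $f_n(x+t)-f_n(x)-c(t)$ first decreases and then increases on $[0,2\pi]$. It vanishes at both ends, so it is nonpositive. By periodicity, $|f_n(x+t)-f_n(x)|\le c(t)$, and the $f_n$ are equicontinuous.

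Integration of (5) gives

$$u_n(x)=u_n(0)-b_nx+b_n\int_0^x\sigma_n^2\,dx'.$$

Suppose the last term stayed above a positive constant at some $x_0<2\pi$ along a subsequence. Then $T(u_n)$ would be bounded below uniformly, and Fatou's lemma would give

$$0=\liminf\int T(u_n)\,dx>\int_0^{2\pi}T(1-x/\pi)\,dx=0.$$

Therefore

$$\int_0^{x_0}\sigma_n^2\,dx\to0\quad\text{for every }x_0<2\pi, \tag{C1}$$

and $f_n$ converges uniformly to a row of touching semicircles. Let $\Omega$ be the region below them.

*The limiting stress.* By (4), $\sigma_n-1$ is bounded in $L^2(\Omega_n)$. Extend the Airy functions by zero above the surface. Fourier expansion in $x$ shows that they are bounded in $H^2_{\rm loc}$. A weak limit $U$ is biharmonic in $\Omega$, and $\sigma=\Delta U$ satisfies $\sigma-1\in L^2(\Omega)$. On each open semicircle $U=\nabla U=0$, so $U$ is smooth up to it.

We claim that $\sigma=0$ on the semicircles. Take a box whose top is the graph of $f_n$ over a compact subinterval of $(0,2\pi)$. These boxes are uniformly Lipschitz. Split $\sigma_n$ into two harmonic functions, the first equal to $\sigma_n$ on the top and to zero on the other sides. The first part tends to zero in $L^2$, by (C1) and Dahlberg's $L^2$ estimate for the Dirichlet problem [20]. The second part is bounded in $L^2$ and vanishes on the top, so it is equicontinuous up to the interior of the top. This proves the claim.

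*The contradiction.* On a traction-free arc the Hessian of $U$ is $\sigma\,\mathbf n\otimes\mathbf n$, so it vanishes on the semicircles. Let $P=\partial_z\sigma$, which is analytic and periodic in $\Omega$. Since $\partial_{\bar z}(4\partial_z^2U)=P$, we have

$$4\,\partial_z^2U=(\bar z-z)P(z)+K(z),$$

with $K$ analytic and periodic. On the semicircle with center $z_c$, the left-hand side is zero and $\bar z=\bar z_c+\pi^2/(z-z_c)$. Analytic continuation gives

$$K(z)=\Bigl(z-\bar z_c-\frac{\pi^2}{z-z_c}\Bigr)P(z)\qquad\text{in }\Omega\setminus\{z_c\}.$$

The bracket is not periodic, whereas $K$ and $P$ are. Hence $P\equiv0$ and $\sigma$ is constant. This is incompatible with $\sigma=0$ on the surface and $\sigma-1\in L^2(\Omega)$.
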